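# Virtual Jeffrey–Kirwan localisation without stability hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ontani and Thomas proved a Jeffrey–Kirwan formula for virtual cycles of GIT quotients. They assume that the quotient by the maximal torus is compact and has no strictly semistable points. We remove the stability assumption, both for the torus and for the group, and we allow noncompact quotients with an auxiliary torus action. When there are strictly semistable points the quotient is an Artin stack. In K-theory, a new residue computes Euler characteristics on this stack. In cohomology, a solid-angle residue computes an integral which we prove is independent of the presentation of the stack as a quotient, once a norm on its cocharacters is fixed.

## 1. Introduction

### 1.1 Setting

We work over $\mathbb C$, with rational coefficients. Let $G$ be a connected reductive group with maximal torus $T$ of rank $r$ and Weyl group $W$. Let $S$ be another torus, possibly trivial, and put $\mathbb T=T\times S$. Write $\mathfrak t,\mathfrak s$ for the rational cocharacter spaces, $e(E)$ for the product of the weights of a representation $E$, and $\Delta$ for the product of all roots.

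Let $X$ be a separated Deligne–Mumford (DM) stack of finite type whose coarse space is projective over an affine scheme. Let $G\times S$ act on $X$, with an ample linearised line bundle $L$. Put
$$\mathcal M=[X^{ss}/G].$$
For a connected component $F$ of $X^{\mathbb T}$, let $\mu(F)\in\mathfrak t^\vee$ be the $T$-weight of $L|_F$. For a rational cocharacter $\lambda$, write $\lim_\lambda x=\lim_{c\to0}\lambda(c)x$. This limit is taken in the coarse space, after clearing denominators.

Fix **any** classes $z\in A_*^{G\times S}(X)$ and $\alpha\in H^*_{G\times S}(X)$. Put $Z=\alpha\cap z$, a class in equivariant Borel–Moore homology $H_*^{G\times S}(X)$. After inverting nonzero characters of $\mathbb T$ there is a unique decomposition $z=\sum_F i_{F*}z_F$ [Br]. For proper $F$ we get a rational function on $\mathfrak t\oplus\mathfrak s$,
$$I_F=\int_{z_F}\alpha .$$

The main example is $z=[X]^{\rm vir}$, for an equivariant perfect obstruction theory or an oriented $(-2)$-shifted symplectic structure as in [OT]. By smooth descent, $z|_{X^{ss}}$ is the virtual class of $\mathcal M$. By virtual localisation [GP, AKLPR, OhT],
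$$I_F=\int_{[F]^{\rm vir}}\frac{\alpha}{e(N_F^{\rm vir})},\qquad\text{respectively}\qquad I_F=\int_{[F]^{\rm vir}}\frac{\alpha}{\sqrt e(N_F^{\rm vir})}.$$
These are the only facts about virtual cycles that we use.

### 1.2 Previous results

The strongest virtual formula I know of is due to Ontani and Thomas [OT, §9, §11]. Take $S=1$ and $z=[X]^{\rm vir}$. Assume that **every $T$-semistable point is $T$-stable** and that $X$ is weakly $\eta$-semiprojective. These assumptions force $X^{ss}=X^s$ and make $X/\!/T$ compact. Then, for small generic $\epsilon$,
$$\int_{\mathcal M}Z=\frac1{|W|}\sum_{\langle\mu(F),\eta\rangle>0}\mathrm{JK}^\eta_{\mu(F)+\epsilon}(\Delta I_F).\tag{1}$$
Under the same stability assumption they prove a K-theoretic formula. They treat noncompact quotients only in K-theory, with $S=\mathbb C^*$ and a twist by $L^n$ for $n\gg0$. They refer to work of Ontani for removing the twist.

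More is known for smooth $X$. The original formula [JK] needs stability only for $G$. Szilágyi [Sz] treats noncompact quotients at regular values, given a central circle with proper moment map. Ontani [On] gives equivariant formulae for critical loci in quotients of linear spaces. Jeffrey, Kiem, Kirwan and Woolf [JKKW] allow strictly semistable points on smooth projective varieties; see also [BK].

For quasi-smooth Artin stacks there are K-theoretic non-abelian localisation and wall-crossing formulae [HL2, KM]. These are expressed through the centres of unstable strata. For abelian categories, Joyce [Jo] constructs homological invariants in the presence of strictly semistable objects.

### 1.3 The cohomological formula

**The residue.** Let $\eta\in\mathfrak t$. Consider fractions $f=p/\gamma_1\cdots\gamma_k$, where $p$ is a power series on $\mathfrak t$ and the $\gamma_i\in\mathfrak t^\vee$ are nonzero at $\eta$. We always choose signs so that $\langle\gamma_i,\eta\rangle>0$. Let $\xi\in\mathfrak t^\vee$ lie in no proper subspace spanned by some of the $\gamma_i$.

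The linear functional $\mathrm{JK}^\eta_\xi$ of [BV] and [OT, §7] kills derivatives, homogeneous terms of degree other than $-r$, and fractions whose $\gamma_i$ do not span $\mathfrak t^\vee$. For a basis $\gamma_1,\dots,\gamma_r$,
$$\mathrm{JK}^\eta_\xi\Big(\frac1{\gamma_1\cdots\gamma_r}\Big)=\frac{\mathbf 1[\xi\in\operatorname{Cone}(\gamma_1,\dots,\gamma_r)]}{|\det(\gamma_1,\dots,\gamma_r)|}.\tag{2}$$
By partial fractions,
$$\mathrm{JK}^\eta_\xi(p/\gamma_1\cdots\gamma_k)=0\quad\text{if }\xi\notin\operatorname{Cone}(\gamma_1,\dots,\gamma_k).\tag{3}$$

**The integral.** We use an algebraic form of the shift to a nearby coadjoint orbit in [JKKW]. Put $U=X^{ss}$. For regular $\epsilon\in\mathfrak t^\vee$, let $B\supset T$ be the Borel subgroup for which the $\mathbb Q$-line bundle $\mathcal L_\epsilon=G\times_B\mathbb C_\epsilon$ is ample. Let $U_\epsilon\subset U\times G/B$ consist of the points $(x,y)$ such that, for every cocharacter $\lambda$ of $G$,
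$$\lim\nolimits_\lambda x\text{ exists in }U\ \Longrightarrow\ \lambda\text{ has weight }\ge0\text{ on }\mathcal L_\epsilon|_{\lim_\lambda y}.\tag{4}$$

Take $\epsilon$ *generic*, meaning outside a suitable finite union of hyperplanes. By Lemma 2, $\mathcal M_\epsilon=[U_\epsilon/G]$ is a separated DM stack with a smooth map $\pi:\mathcal M_\epsilon\to\mathcal M$. If its $S$-fixed locus is proper, define
$$\int^\epsilon_{\mathcal M}Z=\frac1{|W|}\int_{\mathcal M_\epsilon}e(T_\pi)\cap\pi^*Z\ \in\ \mathbb K:=\mathbb Q(\mathfrak s).$$
The right side is defined by $S$-localisation.

If $X^{ss}=X^s$, then (4) is vacuous and $\pi$ is a $G/B$-bundle. Since $\chi(G/B)=|W|$, in this case $\int^\epsilon_{\mathcal M}Z$ **is the usual integral** $\int_{\mathcal M}Z$.

**The hypothesis.** For a linear map $\rho:\mathfrak s\to\mathfrak t$, let $S_\rho\subset\mathbb T$ be the subtorus whose cocharacter space is the graph of $\rho$. Let $X^\rho$ be its fixed locus. Call $\eta\in\mathfrak t$ *admissible for $X^\rho$* if:

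1. $\lim_\eta x$ exists for every $x\in X^\rho$;
2. every component of $(X^\rho)^\eta$ on which $L$ has $\eta$-weight $\ge0$ is proper;
3. for $\langle\mu(F),\eta\rangle\ge0$, no polar hyperplane of $x\mapsto I_F(\rho(s)+x,s)$ through $x=0$ contains $\eta$.

The third condition only ensures that the residues are defined.

Let $\mathcal R$ be a finite set containing every $\rho$ for which some point of $X^\rho\cap X^{ss}$ has finite $T$-stabiliser. Such sets exist, because $\mathbb T$ has finitely many stabiliser subgroups on the coarse space.

**Theorem A.** *Suppose that for each $\rho\in\mathcal R$ there is an $\eta_\rho$ admissible for $X^\rho$. Then, for generic $\epsilon$ and $0<\delta\ll1$, the stack $\mathcal M_\epsilon^S$ is proper and*
$$\int^\epsilon_{\mathcal M}Z=\frac1{|W|}\sum_{\rho\in\mathcal R}\ \sum_{\langle\mu(F),\eta_\rho\rangle\ge0}\mathrm{JK}^{\eta_\rho}_{\mu(F)+\delta\epsilon}\Big((\Delta I_F)(\rho(s)+x,s)\Big).$$
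*The residues are taken at $x=0$, over $\mathbb K$. No stability assumption is made for $T$ or for $G$.*

For $S=1$ take $\mathcal R=\{0\}$. The $\eta$ used in [OT] is admissible (see [OT, §5]). If $X^{ss}=X^s$ and $r>0$, no $\mu(F)$ is zero: a $T$-fixed point of weight zero is $G$-semistable, by the argument in Step 1 of §5. The terms with $\langle\mu(F),\eta\rangle=0$ then vanish by (3). So **(1) holds assuming stability only for $G$**. For disconnected $G$, formula (1) follows by passing to the identity component.

For nontrivial $S$, the $\eta_\rho$ may be chosen independently, and no cocharacter need contract $X$ itself. This is a geometric version of the projectivity condition imposed at each pole in [BEHT].

### 1.4 An intrinsic integral on the Artin stack

Let $S=1$. With strictly semistable points, $\int^\epsilon_{\mathcal M}$ depends on $\epsilon$, so it is tied to the chosen presentation. Averaging removes this dependence.

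By a *presentation* of a stack $\mathcal M$ we mean an isomorphism $\mathcal M\cong[U/G]$. Here $G$ is connected reductive, and $U$ is a separated DM stack of finite type whose coarse space has a projective good quotient. Condition (4) defines $\int_{\mathcal M}^\epsilon$ for any presentation (§6, Step 1).

Let $q$ be a $W$-invariant positive definite rational quadratic form on $\mathfrak t$. Through the maps $\operatorname{Aut}(m)\to G$, it assigns a number to each cocharacter of each automorphism group of $\mathcal M$. This function is a *norm on graded points* in the sense of [HL1]. Define
$$\int_{\mathcal M,q}Z=\mathbb E\int^\epsilon_{\mathcal M}Z,$$
where $\epsilon\in\mathfrak t^\vee_{\mathbb R}$ is a centred Gaussian vector with $\mathbb E\langle\epsilon,\lambda\rangle^2=q(\lambda)$.

**Theorem B.** *The functional $\int_{\mathcal M,q}:H_0^{BM}(\mathcal M)\to\mathbb R$ depends only on the stack $\mathcal M$ and the norm on graded points, and not on the presentation.*

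Define $\mathrm{JK}^{\eta,q}_\xi=\mathbb E\lim_{\delta\downarrow0}\mathrm{JK}^\eta_{\xi+\delta\epsilon}$ for every $\xi$, including those on walls. In (2), this replaces the indicator by the normalised solid angle of the cone at $\xi$. Averaging Theorem A gives
$$\int_{\mathcal M,q}Z=\frac1{|W|}\sum_{\langle\mu(F),\eta\rangle\ge0}\mathrm{JK}^{\eta,q}_{\mu(F)}(\Delta I_F).$$

To my knowledge, Theorem B is new even for smooth $\mathcal M$. The average is suggested by Witten's Gaussian integral [Wi] and by the stability measures of [BIK]. I do not claim that it agrees with Joyce's invariants.

### 1.5 The K-theoretic formula

Now let $\eta\in\mathfrak t\oplus\mathfrak s$. Write $t^\gamma$ for a character $\gamma$ of $\mathbb T$ viewed as a function, and $\bar\gamma$ for its restriction to $T$. Let $\mathcal A_\eta$ be the $\mathbb Q(S)$-algebra generated by all $t^\nu$ and all $(1-t^{-\gamma})^{-1}$ with $\langle\gamma,\eta\rangle>0$. Call
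$$f=\frac{t^\nu}{\prod_{i=1}^k(1-t^{-\gamma_i})^{d_i}}\qquad(k\ge0,\ d_i\ge1,\ \langle\gamma_i,\eta\rangle>0)$$
*basic* if the $\bar\gamma_i$ are linearly independent.

Let $\xi\in\mathfrak t^\vee$ be arbitrary. Suppose that $\xi=\sum a_i\bar\gamma_i$ with $a_i\ge0$, that $\bar\nu=\sum m_i\bar\gamma_i$ with $m_i\in\mathbb Z$, and that $m_i\ge0$ whenever $a_i=0$. Then put
$$\mathrm K^\eta_\xi(f)=t^{\nu-\sum m_i\gamma_i}\prod_i\binom{m_i+d_i-1}{d_i-1},\tag{5}$$
reading the binomial coefficients as polynomials in $m_i$. In all other cases put $\mathrm K^\eta_\xi(f)=0$. Lemma 5 shows that this defines a linear map $\mathcal A_\eta\to\mathbb Q(S)$.

Let $\mathcal F\in K_0^{G\times S}(X)$ be any class of coherent sheaves. On the coarse space, localisation [Th] gives $\mathcal F=\sum_Fi_{F*}\mathcal F_F$. Put $J_F=\chi_{\mathbb T}(F,\mathcal F_F)$.

**Theorem C.** *Suppose that $\lim_\eta x$ exists for all $x\in X$, and that $X^\eta=X^{\mathbb T}$ is proper. Then, with no stability assumption,*
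$$\chi_S(\mathcal M,\mathcal F)=\frac1{|W|}\sum_F\mathrm K^\eta_{\mu(F)}\Big(J_F\prod_{\text{roots }\beta}(1-t^\beta)\Big).$$

For $\mathcal F=V\otimes\mathcal O_X^{\rm vir}$, virtual localisation gives
$$J_F=\chi_{\mathbb T}\Big(F,\frac{V\otimes\mathcal O_F^{\rm vir}}{\Lambda^\bullet (N_F^{\rm vir})^\vee}\Big).$$
The same holds for an equivariant twisted sheaf $\widehat{\mathcal O}^{\rm vir}$, with the square-root Euler class as denominator [OT, §12].

### 1.6 Examples

**Stability for $G$ is weaker than stability for $T$.** Let $GL_3\times GL_3$ act on chains $\mathbb C^n\to\mathbb C^3\to\mathbb C^3$ with $n\ge3$, linearised by $\theta=\det_1^{-1}\det_2^2$. The action on the semistable locus is free, with quotient a Grassmannian. But
$$\theta=(y_1-x_1)+(y_1-x_2)+2(y_2-x_3)+2(y_3-x_3)+3x_3$$
is a positive combination of five weights in rank six. So there are strictly $T$-semistable points.

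**A new K-theoretic residue is needed.** For $SL_2$ acting on $(\mathbb P^1\times\mathbb P^1,\mathcal O(1,1))$ we have $\mathcal M=BT$, so $\chi(\mathcal M,\mathcal O)=1$. The four integrands in Theorem C are $-t^2,1,1,-t^{-2}$, at $\mu=2,0,0,-2$. They have no poles, so every toric JK residue of [OT] vanishes. Formula (5) gives $\frac12(0+1+1+0)=1$.

**The norm is needed.** For $\mathcal M=[\mathbb A^2/(\mathbb C^*)^2]$, the number $\int_{\mathcal M,q}[\mathcal M]$ is the angle of the positive quadrant, in the metric dual to $q$, divided by $2\pi$.

**Admissibility cannot be replaced by properness of $\mathcal M$ and $X^T$.** Let $\mathbb C^*$ act on $X=\{uv=0\}\subset\mathbb A^2$ with weights $(1,-1)$, and let $L$ have weight $1$. Then $\mathcal M$ and $X^T$ are points. But for $Z=[X]=[X]^{\rm vir}$, the only local term is $1/x-1/x=0$.

## 2. Preliminaries

All our constructions commute with pushforward to the coarse space, and with replacing $L$ by a power. Chow groups and $K_0$ are unchanged by reduction. So in §§2–5 we assume that **$X$ is a reduced scheme**. Its irreducible components are invariant, since $G\times S$ is connected.

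**Lemma 1.** *After replacing $L$ by a power, there is an equivariant closed embedding $X\subset P=\mathbb P(V)\times E$, where $V,E$ are representations and $L=\mathcal O(1)|_X$.*

*Suppose that $X$ is integral, that all $\eta$-limits exist, and that the limits of a dense set of points lie in a subscheme proper over $\mathbb C$. Then $E$ can be chosen with all weights $\eta$-positive.*

*Proof.* The first statement is standard. For $E^\vee$ one may take any finite-dimensional submodule generating the algebra $A=H^0(\mathcal O_X)$.

Existence of limits forces all $\eta$-weights of $A$ to be $\le0$. A function of weight zero takes the same value at $x$ and at $\lim_\eta x$. It therefore takes finitely many values on a dense set, and is constant. Choose $E^\vee$ inside an invariant complement to $\mathbb C\subset A$. ∎

We have $X^{ss}=X\cap P^{ss}$. Put $\widehat G=G\times\mathbb C^*$, and use hats similarly for its subgroups. Let $h$ be the basic character of the second factor, and put
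$$R=(V\otimes\mathbb C_h)\oplus E.$$
Then $[P/G]$ is open in $[R/\widehat G]$, and $h$ corresponds to $\mathcal O(1)$.

**Lemma 2.** *Let $U\subset P^{ss}$ be closed and invariant.*

*(a) There is a finite set $\Lambda$ of nonzero cocharacters of $T$ such that (4) need only be tested on conjugates of elements of $\Lambda$. The weights tested lie in $\langle\epsilon,\Lambda\rangle$.*

*(b) Suppose $0\notin\langle\epsilon,\Lambda\rangle$ and $0<\delta\ll1$. Then the semistable locus of $(P\times G/B,\mathcal O(1)\boxtimes\mathcal L_{\delta\epsilon})$ consists of stable points and lies over $P^{ss}$. Its part over $U$ is $U_\epsilon$.*

Consequently $\mathcal M_\epsilon$ is a separated DM stack, proper over $E/\!/G$. It is constant on the chambers of a finite hyperplane arrangement. Also, the inequalities (4) are strict for nontrivial $\lambda$.

*Proof.* Apply the Hilbert–Mumford criterion [GHH] to $(v,y)\in R\times G/B$. Cut $\widehat{\mathfrak t}$ into closed cones by the hyperplanes of the roots and of the weights of $R$. Choose finitely many nonzero integral generators for each cone, $W$-invariantly.

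Suppose $\lim_{\hat\lambda}v$ exists. After conjugating, $\hat\lambda$ lies in the relative interior of one of these cones $C$. The limit then exists for every element of $C$. The cone lies in a closed Weyl chamber, with Borel subgroup $B'$. If $y\in B'wB/B$, the Hilbert–Mumford weight on $C$ is the linear function
$$(\lambda,a)\longmapsto a+\delta\langle w\epsilon,\lambda\rangle.\tag{6}$$
So it suffices to test conjugates of the generators. Let $\Lambda$ consist of the generators with $a=0$.

The point $v$ represents a point $x\in P^{ss}$ exactly when all the tests have $a\ge0$. For such $x$, the limit $\lim_\lambda x$ exists in $P^{ss}$ exactly when $\lim_{(\lambda,0)}v$ exists. To see this, evaluate an invariant section that is nonzero at $x$, or at its limit. Together with linearity of (6), this proves (a).

Under the hypotheses of (b), the function (6) is nonzero on every generator. Its sign is that of $a$ if $a\ne0$, and that of $\langle w\epsilon,\lambda\rangle$ otherwise. This proves (b). ∎

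The next two lemmas are standard; compare [AB] and [BV].

**Lemma 3.** *Let a torus $H$ act on a quasi-projective scheme $Y$. Let $\mathfrak j$ be the ideal of polynomials vanishing on the Lie algebras of all stabilisers. Then a power of $\mathfrak j$ kills $H_*^H(Y)$.*

*Proof.* Stratify $Y$ into finitely many pieces with constant stabiliser. On each piece, the characters trivial on the stabiliser act nilpotently. Apply the long exact sequences of the stratification. ∎

For a primitive cocharacter $\lambda$ and any rational function $f$, let $\operatorname{Res}_\lambda f(x)$ be the coefficient of $c^{-1}$ in the expansion of $f(x+c\lambda)$ at $c=\infty$. It is a rational function on $\mathfrak t/\mathbb Q\lambda$.

**Lemma 4.** *At a general point $\xi\in\lambda^\perp$, the jump of $\mathrm{JK}^\eta_\bullet(f)$ from the side $\lambda<0$ to the side $\lambda>0$ is $\mathrm{JK}^\eta_\xi(\operatorname{Res}_\lambda f)$, computed on $\mathfrak t/\mathbb Q\lambda$.*

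*Proof.* Both sides vanish on terms of the wrong degree and on fractions with non-spanning denominators. It remains to consider the fraction in (2). Both sides vanish unless exactly one $\gamma_i$, say $\gamma_1$, is nonzero on $\lambda$. In that case $\operatorname{Res}_\lambda f=1/(\langle\gamma_1,\lambda\rangle\gamma_2\cdots\gamma_r)$, and (2) gives the claim. ∎

## 3. Proof of Theorem C

As in [AO] and [OT, §12], we count invariant sections of large twists and then extrapolate to twist zero.

Suppose that a sequence $b_n$ in a field, for $n$ running over the large multiples of some integer, agrees with a two-sided sequence satisfying a linear recurrence with constant coefficients. Write $\operatorname{ev}_0(b_n)$ for the value of that two-sided sequence at $0$. This is well defined, because a two-sided recurrent sequence that is eventually zero is zero. The operation $\operatorname{ev}_0$ is additive and multiplicative.

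Let $\mathcal N$ be the ring of series $\sum c_\gamma t^\gamma$ that have finitely many terms with $\langle\gamma,\eta\rangle>c$, for each $c$. It is a domain, and $1-t^\gamma$ is a unit whenever $\langle\gamma,\eta\rangle\ne0$. Let $\mathrm{CT}$ extract the terms with $\bar\gamma=0$. Extending $\mathbb Q(S)$-linearly defines $\mathrm{CT}$ on $\mathcal A_\eta$, with values in the fraction field of $\mathcal N$.

**Lemma 5.** *Basic fractions span $\mathcal A_\eta$ over $\mathbb Q(S)$. On them,*
$$\mathrm K^\eta_\xi(f)=\operatorname{ev}_0\,\mathrm{CT}(t^{n\xi}f).$$
*Hence $\mathrm K^\eta_\xi$ extends linearly to $\mathcal A_\eta$, and is given there by the same formula.*

*Proof.* We induct on the number of distinct factors $u_i=1-t^{-\gamma_i}$ in a denominator $\prod u_i^{d_i}$. If the fraction is not basic, there is a nontrivial integer combination $b=\sum c_i\gamma_i$ with $\bar b=0$. Since $1-t^{-\gamma}$ divides $1-t^{-m\gamma}$, we may replace the $\gamma_i$ by positive multiples and assume $c_i\in\{0,\pm1\}$.

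If $b\ne0$, then $u=1-t^b$ lies in the ideal $(u_1,\dots,u_k)$. If $b=0$ and, say, $c_1\ne0$, then $u=u_1$ lies in $(u_2,\dots,u_k)$. In either case a power of $u$ lies in the ideal generated by the corresponding $u_i^{d_i}$. Multiply numerator and denominator by this power and expand the numerator. Each resulting term has fewer distinct factors, since in the first case $u\in\mathbb Q(S)$. This proves spanning.

For basic $f$, expand
$$(1-t^{-\gamma_i})^{-d_i}=\sum_{l_i\ge0}\binom{l_i+d_i-1}{d_i-1}t^{-l_i\gamma_i}.$$
A constant term requires $n\xi+\bar\nu=\sum l_i\bar\gamma_i$. For large divisible $n$, this has a solution exactly under the conditions preceding (5). The solution is $l_i=na_i+m_i$, and then
$$\mathrm{CT}(t^{n\xi}f)=t^{\nu-\sum m_i\gamma_i}\;t^{n(\xi-\sum a_i\gamma_i)}\prod_i\binom{na_i+m_i+d_i-1}{d_i-1}.$$
This is an exponential times a polynomial in $n$. Its value at $n=0$ is (5). ∎

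**Lemma 6.** *Let $X\subset\mathbb P(V)\times E$, with all weights of $E$ being $\eta$-positive. For an equivariant coherent sheaf $\mathcal F$,*
$$\chi_S(\mathcal M,\mathcal F)=\operatorname{ev}_0\ \operatorname{ch}_S H^0(X,\mathcal F\otimes L^n)^G.$$

*Proof.* Put $A=\bigoplus_{n\ge0}H^0(L^n)^G$ and $N=\bigoplus_{n\ge0}H^0(\mathcal F\otimes L^n)^G$. By reductivity, $A$ is finitely generated and $N$ is a finite $A$-module. Replacing $L$ by a power, assume that $A$ is generated over $A_0$ by $S$-eigensections $s_j\in A_1$, of weights $\psi_j$.

The affine opens $\{s_j\ne0\}$ cover $X^{ss}$. Taking $G$-invariants in their Čech complex gives
$$H^i(\mathcal M,\mathcal F\otimes L^n)=H^i(\operatorname{Proj}A,\widetilde N(n))\qquad(n\in\mathbb Z).$$
These are finite modules over $\mathbb C[E]^G$, so their characters lie in $\mathcal N$. By Serre's theorems, $b_n=\chi_S(\mathcal M,\mathcal F\otimes L^n)$ equals $\operatorname{ch}_SN_n$ for $n\gg0$.

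The Koszul complex of the $s_j$ is exact on $X^{ss}$. Hence $\prod_j([L]-t^{\psi_j})=0$ there. So $(b_n)_{n\in\mathbb Z}$ satisfies a linear recurrence, and $b_0=\operatorname{ev}_0(b_n)$. ∎

*Proof of Theorem C.* By dévissage we may assume that $X$ is integral and $\mathcal F$ is a sheaf. Then Lemmas 1 and 6 apply.

The character $\chi_{\mathbb T}(X,-)$ takes values in $\mathcal N$. Since $X^\eta=X^{\mathbb T}$, the localisation theorem [Th] only requires inverting elements $1-t^\gamma$ with $\langle\gamma,\eta\rangle\ne0$. These are units of $\mathcal N$. Put $D=\prod_\beta(1-t^\beta)$. Weyl's integration formula, Serre vanishing and localisation give, for $n\gg0$,
$$\operatorname{ch}_SH^0(\mathcal F\otimes L^n)^G=\frac1{|W|}\sum_F\mathrm{CT}\big(D\,\chi_{\mathbb T}(F,\mathcal F_F\otimes L^n)\big).$$

Write $L|_F=t^{\mu(F)+\sigma}\bar L$, where $\sigma$ is a character of $S$ and $\bar L$ has trivial action. The class $\bar L-1$ acts nilpotently. So the term for $F$ is the finite sum
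$$\sum_{j\ge0}t^{n\sigma}\binom nj\,\mathrm{CT}\Big(t^{n\mu(F)}D\,\chi_{\mathbb T}\big(F,\mathcal F_F(\bar L-1)^j\big)\Big).$$
Apply $\operatorname{ev}_0$. The terms with $j>0$ vanish. By Lemma 5, the term with $j=0$ gives $\mathrm K^\eta_{\mu(F)}(DJ_F)$. ∎

## 4. Compact quotients in cohomology

In this section $S=1$. The stack $\mathcal M_\epsilon$ is open in $[X/B]$, and $H_*^B=H_*^T$. So we can integrate $T$-equivariant classes over $\mathcal M_\epsilon$. Let $\mathfrak n$ be the nilradical of $\mathfrak b=\operatorname{Lie}B$.

**Proposition 7.** *Let $X=P$, with all weights of $E$ being $\eta$-positive. Put $\hat\eta=(\eta,a)$ with $a\gg0$. For every polynomial $p$ on $\widehat{\mathfrak t}$,*
$$\int_{\mathcal M_\epsilon}p=\mathrm{JK}^{\hat\eta}_{h+\delta\epsilon}\Big(\frac{p\,e(\mathfrak n)}{e(R)}\Big).$$

*Proof.* Put $\xi=h+\delta\epsilon$. By Lemma 2, $\mathcal M_\epsilon$ is the GIT quotient stack of $(R\times G/B,\mathcal L_\xi)$ by $\widehat G$. It is a smooth proper DM stack.

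Let $\nu$ be a character of $\widehat T$, and put
$$f=\frac{\prod_{\beta\in\mathfrak n}(1-t^{-\beta})}{\prod_{\gamma\in R}(1-t^{-\gamma})},$$
with products over weights. Borel–Weil and the Weyl character formula give, for large divisible $n$,
$$\dim H^0(R\times G/B,\mathcal L_{\nu+n\xi})^{\widehat G}=\mathrm{CT}(t^{\nu+n\xi}f).$$
By Lemmas 5 and 6, for every $\nu$,
$$\chi(\mathcal M_\epsilon,\mathcal L_\nu)=\mathrm K^{\hat\eta}_\xi(t^\nu f).\tag{7}$$

A quasi-polynomial in $\nu$ has a unique expression $\sum_u\nu(u)p_u(\nu)$, where $u\in\widehat T$ has finite order and $p_u$ is a polynomial. Call $p_1$ its *polynomial part*. We compute this part on both sides of (7).

On the left, use Riemann–Roch for DM stacks [To]. A component of the inertia stack with stabiliser element $b\in\widehat B$ contributes $\nu(b)$ times a polynomial. A nontrivial element of finite order in $\widehat B$ has nontrivial image in $\widehat T$. So the polynomial part is
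$$\int_{\mathcal M_\epsilon}e^\nu\,\mathrm{td},\qquad\text{where }\ \mathrm{td}=\mathrm{td}(R)/\mathrm{td}(\mathfrak n).$$

On the right, the polynomial part is $\mathrm{JK}^{\hat\eta}_\xi(e^\nu\cdot f\circ\exp)$; compare [SV]. It suffices to check this for the basic fractions produced by Lemma 5, whose proof creates no new walls. We may take their numerator to be $1$. Since $\xi$ is generic, both expressions vanish unless the $\gamma_i$ form a basis whose cone contains $\xi$ in its interior. In that case write $\nu=\sum m_i\gamma_i$. The indicator of the lattice $\bigoplus\mathbb Z\gamma_i$ has polynomial part $1/|\det(\gamma_i)|$. The claim therefore follows from
$$\operatorname{Res}_{y=0}\frac{e^{my}}{(1-e^{-y})^d}=\binom{m+d-1}{d-1}.$$

For our $f$ we have $f\circ\exp=\mathrm{td}\cdot e(\mathfrak n)/e(R)$. So the proposition holds for the power series $p=e^\nu\,\mathrm{td}$. Both sides depend on only a fixed finite jet of $p$. The series $e^\nu$ span the space of such jets, and $\mathrm{td}$ is a unit. Hence the proposition holds for all $p$. ∎

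**Proposition 8.** *Let $Z=\alpha\cap z$, with $\alpha\in H_T^*(X)$ and $z\in A_*^T(X)$. Let $\eta$ be admissible for $X$. Then $X/\!/G$ and $\mathcal M_\epsilon$ are proper, and*
$$\int_{\mathcal M_\epsilon}Z=\sum_{\langle\mu(F),\eta\rangle\ge0}\mathrm{JK}^\eta_{\mu(F)+\delta\epsilon}\big(e(\mathfrak n)I_F\big).$$

*Proof.* Let $X^+$ be the set of $x$ such that $L$ has $\eta$-weight $\ge0$ at $\lim_\eta x$. It is open: in an embedding into $P$, it is the locus where the vector in $V$ has a nonzero component of weight $\le0$. It contains $X^{ss}$ and every $F$ in the sum.

The Chow class $z$ is a sum of classes supported on irreducible components. Components missing $X^+$ contribute to neither side, so discard them. Each remaining component satisfies the hypotheses of Lemma 1, and so embeds in some $P$ with $E$ being $\eta$-positive. This proves the properness claims. It also shows that all remaining fixed components are proper.

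By (3), we may now extend the sum to all $F$. We may also perturb $\eta$, without changing any residue, so that it is nonzero on all differences of distinct weights of each $V$. By additivity, we may then assume that $X$ is a single component, embedded in $P$.

The pushforward of $Z$ to $P$ is $p\cap[P]$ for some polynomial $p(x,h)$. Put $\phi=p\,e(\mathfrak n)/e(R)$. By Proposition 7,
$$\int_{\mathcal M_\epsilon}Z=\mathrm{JK}^{\hat\eta}_{h+\delta\epsilon}(\phi).$$
The fixed components of $P$ are $P_w=\mathbb P(V_w)\times\{0\}$, where $w$ is a weight of $V$. They have $\mu(P_w)=-w$. Localisation on $P$ gives
$$\sum_{F\subset P_w}e(\mathfrak n)I_F=\operatorname{Res}_{h=-w}\phi.\tag{8}$$

Take partial fractions in $h$:
$$\phi=\phi_0+\sum_{w,\,k\ge1}\frac{c_{w,k}(x)}{(h+w)^k},$$
with $\phi_0$ polynomial in $h$. The residue kills $\phi_0$, whose denominators do not span. It kills the terms with $k\ge2$, which are derivatives. For $\gamma_i\in\mathfrak t^\vee$ we have
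$$h+\delta\epsilon\in\operatorname{Cone}(h+w,\gamma_1,\dots,\gamma_r)\iff-w+\delta\epsilon\in\operatorname{Cone}(\gamma_1,\dots,\gamma_r),$$
and the two determinants agree. Hence
$$\mathrm{JK}^{\hat\eta}_{h+\delta\epsilon}(\phi)=\sum_w\mathrm{JK}^\eta_{-w+\delta\epsilon}(c_{w,1}).$$
Now apply (8). ∎

## 5. Proof of Theorem A

Write $\mathcal M_\epsilon=[Y/B]$, where $Y\subset X^{ss}$ is open and $B$ acts on it with finite stabilisers. For $\rho\in\mathcal R$, let $G_\rho\subset G$ be the centraliser of $\rho(\mathfrak s)$. It is connected reductive, with maximal torus $T$ and Borel subgroup $B_\rho=B\cap G_\rho$. Put $Y^\rho=Y\cap X^\rho$.

**Step 1: $[Y^\rho/B_\rho]$ is the stack $\mathcal M_\epsilon$ formed from the action of $G_\rho$ on $X^\rho$.**

By Lemma 2, we must show that for $x\in X^\rho$, the point $(x,eB)$ is $G$-semistable if and only if it is $G_\rho$-semistable. The forward direction is clear.

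Suppose the point is $G$-unstable. Kempf [Ke] attaches to it a canonical parabolic subgroup, every maximal torus of which contains a destabilising cocharacter. The torus $S_\rho$ fixes the point, so its image in $G$ normalises this parabolic, and hence lies in it. Choose a maximal torus of the parabolic containing that image. Its destabilising cocharacter lies in $G_\rho$.

By Proposition 8, it follows that $[Y^\rho/B_\rho]$ is proper.

**Step 2: $\mathcal M_\epsilon^S$ is proper.**

Let $y\in Y$ represent an $S$-fixed point. Its stabiliser in $B\times S$ maps onto $S$ with finite kernel. So the identity component of the stabiliser is a torus, and is $B$-conjugate to some $S_\rho$. This $\rho$ belongs to $\mathcal R$. Hence the images of the proper stacks
$$j_\rho:[Y^\rho/B_\rho]\to[Y/B],\qquad\rho\in\mathcal R,$$
cover the fixed locus.

**Step 3: decomposition of $Z$.**

Let $\mathfrak m_\rho\subset\mathbb K[\mathfrak t]$ be the ideal of the point $x=\rho(s)$. By Lemma 3, a power of $\prod_{\rho\in\mathcal R}\mathfrak m_\rho$ kills $H_*^{\mathbb T}(Y)\otimes_{\mathbb Q[\mathfrak s]}\mathbb K$. So this module is the direct sum of its $\mathfrak m_\rho$-primary parts.

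Let $i$ denote the inclusion of the $S_\rho$-fixed locus. By localisation for this subtorus [Br], we have $u_\rho z=i_*z_\rho$. Here $z_\rho\in A_*^{\mathbb T}(X^\rho)$, and $u_\rho$ is a product of characters nontrivial on $S_\rho$.

Choose $v_\rho\in\mathbb K[\mathfrak t]$ with $u_\rho v_\rho\equiv1\pmod{\mathfrak m_\rho^k}$, for $k\gg0$. Put $Z_\rho=v_\rho\,\alpha\cap z_\rho$. On $Y$, the class $i_*Z_\rho=u_\rho v_\rho Z$ is $\mathfrak m_\rho$-primary, by Lemma 3 for $Y^\rho$. It has the same $\mathfrak m_\rho$-primary part as $Z$. Therefore
$$Z|_Y=\sum_{\rho\in\mathcal R}i_*(Z_\rho|_{Y^\rho}).$$

**Step 4: evaluation.**

The map $j_\rho$ is induced by $B\times_{B_\rho}Y^\rho\to Y$. Inside the source, $Y^\rho$ is the fibre over the base point of $B/B_\rho$. That space is $T$-equivariantly isomorphic to the representation $\mathfrak b/\mathfrak b_\rho$. So restricting to the fibre and pushing forward multiplies by its Euler class:
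$$i_*c=j_{\rho*}\big(e(\mathfrak b/\mathfrak b_\rho)\,c\big).$$
Since $T_\pi$ is associated with $\mathfrak g/\mathfrak b$, we obtain
$$|W|\int^\epsilon_{\mathcal M}Z=\sum_\rho\int_{[Y^\rho/B_\rho]}e(\mathfrak g/\mathfrak b)\,e(\mathfrak b/\mathfrak b_\rho)\,Z_\rho.$$

After replacing $S$ by a finite cover, $G_\rho\times S=G_\rho\times S_\rho$. This is the change of coordinates $(x,s)\mapsto(\rho(s)+x,s)$. The factor $S_\rho$ acts trivially on $X^\rho$, so Proposition 8 applies $\mathbb K$-linearly to each summand.

The local terms of $Z_\rho$ are $u_\rho v_\rho I_F$. With $\mathfrak n_\rho=\mathfrak n\cap\mathfrak b_\rho$, we have
$$e(\mathfrak g/\mathfrak b)\,e(\mathfrak b/\mathfrak b_\rho)\,e(\mathfrak n_\rho)=\Delta.$$
For $k$ larger than the pole orders of the $I_F$, the factor $u_\rho v_\rho$ does not affect the residue. This proves Theorem A. ∎

## 6. Proof of Theorem B

We combine two presentations into one. The resulting function of $\epsilon$ satisfies a second-order differential equation, and this equates the two Gaussian averages.

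**Step 1: linearising a presentation.**

Let $|U|$ be the coarse space of $U$, and let $|U|\to M$ be the projective good quotient. Cover $M$ by finitely many affine opens $\{s_j\ne0\}$, where the $s_j$ are sections of an ample line bundle. For large $k$, the coordinate rings of their preimages have generators $u/s_j^k$, with each $u$ a global section on $|U|$.

Take a finite-dimensional $G$-module $V^\vee$ containing these $u$ and the $s_j^k$. It embeds $|U|$ as a closed subscheme of the saturated open set $\bigcup_j\{s_j^k\ne0\}\subset P^{ss}$, where $P=\mathbb P(V)$. The image of $M$ in $P/\!/G$ is closed, because $M$ is proper. Hence $|U|$ is closed in $P^{ss}$.

Lemma 2 now shows that $\mathcal M_\epsilon$ is proper. So $\int^\epsilon_{\mathcal M}Z$ is defined, and is constant on the chambers of a finite central rational hyperplane arrangement.

**Step 2: combining two presentations.**

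Let $(U_i,G_i,q_i)$, for $i=1,2$, induce the same norm on graded points. Put
$$U=U_1\times_{\mathcal M}U_2,\qquad G=G_1\times G_2.$$
The map $U\to U_1$ is a $G_2$-torsor, so $|U|\to|U_1|$ is a good quotient. Thus $(U,G)$ is a third presentation. Fix $Z\in H_0^{BM}(\mathcal M)$. Let $I_1,I_2,I$ be the three functions $\epsilon\mapsto\int_{\mathcal M}^\epsilon Z$. We claim that for generic $(\epsilon_1,\epsilon_2)$,
$$I(\epsilon_1,\tau\epsilon_2)=I_1(\epsilon_1)\qquad(0<\tau\ll1).\tag{9}$$

It suffices to show that $U_{(\epsilon_1,\tau\epsilon_2)}$ is the preimage of $(U_1)_{\epsilon_1}$. The map between the corresponding stacks is then a $G_2/B_2$-bundle, and (9) follows by integrating over its fibres.

Suppose $(x,y_1,y_2)$ satisfies (4) for all small $\tau$. Letting $\tau\to0$ shows that $(x,y_1)$ satisfies the Hilbert–Mumford inequalities for $\mathcal L_{\epsilon_1}$. Over an affine open of $M$, some $G$-invariant section of a power of $\mathcal L_{\epsilon_1}$ is therefore nonzero at $(x,y_1)$. This section descends to $|U_1|\times G_1/B_1$. So the image of the point lies in $(U_1)_{\epsilon_1}$.

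Conversely, suppose the image lies in $(U_1)_{\epsilon_1}$. Let $\lambda=(\lambda_1,\lambda_2)$ be nontrivial, and suppose $\lim_\lambda x$ exists. Then $\lambda_1$ is nontrivial, because $G_2$ has finite stabilisers on $|U|$. So its weight on $\mathcal L_{\epsilon_1}$ is strictly positive. By Lemma 2(a), condition (4) holds for all sufficiently small $\tau$. This proves (9).

**Step 3: a fraction representing $I$.**

Put $Q(\lambda_1,\lambda_2)=q_2(\lambda_2)-q_1(\lambda_1)$, a quadratic form on $\mathfrak t=\mathfrak t_1\oplus\mathfrak t_2$. If a cocharacter fixes a point of $|U|$, then a multiple of it lifts to an automorphism group of $\mathcal M$. The two norms agree, so $Q$ vanishes on it. By Lemma 3, $Q^NZ=0$ in $H_*^T(|U|)$ for some $N$.

Embed $|U|\subset P^{ss}$ as in Step 1. By Kirwan surjectivity [Ki], the pushforward of $Z$ is the restriction of a class in $H_G^*(P)$. Represent this class by a polynomial $p(x,h)$. Apply Proposition 7 with $E=0$ and $\hat\eta=(0,1)$. For small generic $\epsilon$ it gives
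$$I(\epsilon)=\mathrm{JK}_{h+\epsilon}(\phi),\qquad\phi=\frac{\Delta\,p}{|W|\,e(R)}.$$
We claim that
$$\phi=\sum_k\frac{p_k}{Q^N\,e(R_k)},\tag{10}$$
where the $p_k$ are polynomials and the $R_k\subset R$ are $\widehat T$-subrepresentations whose cones of weights do not contain $h$. The argument is in the spirit of [ES].

The class $Q^Np$ vanishes on $P^{ss}$. The unstable locus is the union of the images of finitely many smooth projective varieties $G\times_{B'}\mathbb P(V')$. Here $V'$ is the positive-weight part of $V$ for a cocharacter of $T$, and $B'\supset T$ is a Borel subgroup preserving $V'$.

By [De, Cor. 8.2.8], a cohomology class on a smooth projective variety that vanishes off the images of smooth projective varieties is a sum of Gysin images from them. Apply this to the projective approximations of the $T$-Borel construction. It follows that $Q^Np$ is a sum of Gysin images from the $G\times_{B'}\mathbb P(V')$.

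By localisation, $\Delta\in H_T^*(G/B')$ is a combination of fixed-point classes with polynomial coefficients. So $\Delta Q^Np$ is a sum of classes pushed forward from the subspaces $\mathbb P(wV')$, for $w\in W$. Modulo $e(R)$, such a class is a polynomial multiple of $e(R)/e(wV'\otimes\mathbb C_h)$. Dividing by $Q^Ne(R)$ proves (10), where we allow $R_k=0$.

**Step 4: the differential equation.**

View $Q\in\operatorname{Sym}^2\mathfrak t^\vee$ as a differential operator $Q(\partial)$ on $\mathfrak t^\vee_{\mathbb R}$. We claim that, as distributions,
$$Q(\partial)I=0.\tag{11}$$
Since $I$ is invariant under positive scaling, we may work near the origin. There $h+\epsilon$ lies outside the cone of weights of every $R_k$.

*First, $I$ does not jump across $\lambda^\perp$ if $Q(\lambda)\ne0$.* In this case the expansion of $Q(x+c\lambda)^{-N}$ at $c=\infty$ has polynomial coefficients. So $\operatorname{Res}_\lambda$ of the $k$-th term of (10) has only weights of $R_k$ in its denominator. The jump vanishes by Lemma 4 and (3).

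Thus we may delete all walls $\lambda^\perp$ with $Q(\lambda)\neq0$. Near a general point of a remaining wall, $I$ is a function of $\langle\epsilon,\lambda\rangle$ with $Q(\lambda)=0$. So (11) holds there.

*Next, consider a general point $\epsilon_0$ of a codimension-two intersection $\mathfrak a^\perp$ of remaining walls.* Near $\epsilon_0$, the function $I$ depends only on $\epsilon|_{\mathfrak a}$. If $Q|_{\mathfrak a}=0$, then (11) holds there.

Otherwise $\mathfrak a$ contains exactly two isotropic lines, spanned by $\lambda$ and $\lambda'$. The associated bilinear form satisfies $Q(\lambda,\lambda')\ne0$. Only the walls $\lambda^\perp$ and $\lambda'^\perp$ pass through $\epsilon_0$. Let $H$ and $H'$ be the indicators of $\langle\epsilon,\lambda\rangle>0$ and $\langle\epsilon,\lambda'\rangle>0$. Locally,
$$I=c_0+c_1H+c_2H'+c_3HH'.$$
Applying Lemma 4 twice shows that $c_3$ is a multiple of
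$$\mathrm{JK}_{h+\epsilon_0}(\operatorname{Res}_{\lambda'}\operatorname{Res}_\lambda\phi).$$

Consider the $k$-th term of (10). After the first residue, its denominator involves only weights of $R_k$ and the linear form $Q(\lambda,\cdot)$. This form is nonzero on $\lambda'$, so it disappears from the denominator after the second residue. By (3), $c_3=0$. Since $Q(\partial)$ kills $H$ and $H'$, equation (11) holds near $\epsilon_0$.

*Finally, we extend across the remaining set*, which is a finite union of subspaces of codimension at least three. Use cutoff functions supported within distance $\kappa$ of this set. Their second derivatives are $O(\kappa^{-2})$, and their supports have local volume $O(\kappa^3)$. Since $I$ is bounded, the error tends to zero with $\kappa$. This proves (11).

**Step 5: Gaussian interpolation.**

For $0<\tau<1$, let $g_\tau$ be the Gaussian density on $\mathfrak t^\vee_{\mathbb R}$ with covariance $(1-\tau)q_1\oplus\tau q_2$. It satisfies $\partial_\tau g_\tau=\frac12Q(\partial)g_\tau$. By (11), the quantity
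$$\int I\,g_\tau=\mathbb E\,I\big(\sqrt{1-\tau}\,\epsilon_1,\sqrt\tau\,\epsilon_2\big)$$
is independent of $\tau$. By (9) and bounded convergence, it tends to $\mathbb E I_1$ as $\tau\to0$. By symmetry, it tends to $\mathbb E I_2$ as $\tau\to1$. Hence $\mathbb E I_1=\mathbb E I_2$. ∎
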